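\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\A}{\mathfrak A}
\newcommand{\dom}[1]{\mathcal D(#1)}
\newcommand{\var}{\mathrm{var}}

\title[The error of Portenko's approximation]{On the exact order of error in Portenko's approximation of skew and Walsh Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Portenko's theorem, extended to star graphs by Bobrowski and Pilipenko, states that Brownian motions with drifts concentrating at a point converge to a skew or Walsh Brownian motion. We determine the error of this approximation in operator norm, up to a constant factor and with no bound on the drift. On the infinite star graph, the distance at time $t$ between the semigroup with drift and the Walsh semigroup is comparable to an exponential mean oscillation, at scale $\sqrt t$, of the primitive of the drift. The constants depend only on the parameters of the Walsh process. On the finite graph, the distance is determined by the stationary distribution and one mean hitting time per edge. We deduce sharp rates of convergence, and show that strong convergence to a Walsh semigroup always implies convergence of transition probabilities in total variation.
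\end{abstract}

\maketitle

\section{Introduction}

A Walsh process moves as a Brownian motion along the $N$ edges of a star graph, and sends each excursion from the center into the $i$th edge with probability $p_i$. For $N=2$ this is the skew Brownian motion of It\^o and McKean \cite{IM}. The general case goes back to Walsh \cite{W}; see also \cite{BPY,L}.

Portenko \cite[Thm.~3.4]{P} discovered that on the line such a bias can be created by an ordinary drift squeezed towards a point. Bobrowski and Pilipenko \cite{BP} have recently proved the following version for star graphs, finite or infinite. Perturb the Walsh process with parameters $p_i$ by a drift $a_{\eps,i}$ on the $i$th edge, and suppose that
\begin{equation}\label{i:1}
\sup_{\eps>0}\int |a_{\eps,i}|<\infty,\qquad \lim_{\eps\to0}\int_0^x a_{\eps,i}=\alpha_i\quad\text{for all }x>0 .
\end{equation}
Then the Feller semigroups converge strongly to the Walsh semigroup with parameters
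\begin{equation}\label{i:2}
q_i=\frac{p_i\e^{2\alpha_i}}{\sum_j p_j\e^{2\alpha_j}} .
\end{equation}
The basic example is $a_{\eps,i}(x)=\eps^{-1}a_i(x/\eps)$ with $a_i$ integrable.

The qualitative side of the subject is now well understood. Necessary and sufficient conditions for weak convergence of diffusions on the line are due to Kulinich \cite{Ku} and to Freidlin and Wentzell \cite{FW94}. Koralov and Tao \cite{KT} have extended the latter criterion to general diffusions on star graphs, sticky ones included. These theorems give no estimate of the error, and they concern the weak topology only.

Our aim is to find the size of the error. Theorem \ref{thm:main}, stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}, concerns an arbitrary drift on the infinite graph. It bounds the operator norm distance from the Walsh semigroup, from above and from below, by the same explicit quantity. The constants depend neither on the drift nor on time.

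Section \ref{sec:approx} applies this to families of drifts. In the basic example the error is of exact order $\eps/\sqrt t$ if the tails of the $a_i$ are light, and of a larger, explicit order if they are heavy (Corollary \ref{cor:rates}). Moreover, for any family of drifts, whether or not it satisfies \eqref{i:1}, strong convergence to a Walsh semigroup implies convergence in total variation (Theorem \ref{thm:equiv}).

Section \ref{sec:finite} treats the finite graph with reflecting ends, where the two-sided estimate takes a different form (Theorem \ref{thm:finite}). It shows that the strong convergence in Theorems 2.1 and 4.1 of \cite{BP} is in fact convergence in operator norm, uniform in $t\in[t_0,\infty)$ for each $t_0>0$.

We end with the closest quantitative results known to us. Chen, Qian, Hu and Zheng \cite{CQHZ} bound the norm distance between two uniformly elliptic divergence form semigroups in terms of a local $L^2$ distance between their coefficients. Konakov, Kozhina and Menozzi \cite{KKM} estimate the sensitivity of transition densities to perturbations of bounded coefficients. These are upper bounds, with constants that depend on a priori bounds for the coefficients. We assume no such bounds. Indeed, the main difficulty in our lower estimate is to extract them from the semigroup at a single time.

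\section{A two-sided estimate for the distance from a Walsh process}\label{sec:main}

Let $K$ be the union of $N\ge2$ copies of $[0,\infty)$ glued at the center $o$. We write $d$ for the path distance, $|x|=d(o,x)$, and $K_\rho=\{|x|\le\rho\}$. A function $f$ on $K$ is identified with the vector $(f_i)$ of its restrictions to the edges. Let $\mathcal C$ be the space of continuous functions on $K$ with a finite limit along each edge, equipped with the supremum norm. We fix positive $q_1,\dots,q_N$ with sum $1$, and let $\mu$ be the measure equal to $q_i\ud x$ on the $i$th edge.

Drifts will be described by their primitives. A \emph{potential} is a measurable $V\colon K\to\mathbb R$ such that $w\coloneqq\e^V$ and $1/w$ are integrable on each $K_\rho$, and
\begin{equation}\label{m:1}
\iint_{0<x<y}\e^{\pm(V_i(y)-V_i(x))}\ud x\ud y=\infty\qquad\text{for both signs and all }i .
\end{equation}
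Condition \eqref{m:1} says only that the points at infinity are natural boundaries, so that no boundary conditions are needed there.

For $f,g\in\mathcal C$, we say that $f\in\dom{\A_V}$ and $\A_Vf=g$ if
\begin{itemize}
\item[(a)] $f_i$ and the \emph{flux} $w_if_i'$ are locally absolutely continuous on $[0,\infty)$,
\item[(b)] $(w_if_i')'=2w_ig_i$ for each $i$,
\item[(c)] $\sum_i q_i\,(w_if_i')(0)=0$.
\end{itemize}
For $V=0$ this is the generator of the Walsh process with parameters $q_i$, which we denote by $\A$. For
\begin{equation}\label{m:2}
V_i(x)=\ln\frac{p_i}{q_i}+2\int_0^x a_i(y)\ud y
\end{equation}
it is the operator $\frac12f_i''+a_if_i'$ with the condition $\sum_ip_if_i'(0)=0$, studied in \cite{BP}. Jumps of $V$ inside the edges describe further membranes, as in Le Gall's paper \cite{LG}. Multiplying $w$ by a positive constant does not change $\A_V$; we call this \emph{normalizing} $w$.

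We use the following standard facts; see \cite{M}, \cite[Thm.~3.1]{FW93} and, for continuous drifts, \cite[Section 5]{BP}. The operator $\A_V$ generates a conservative Feller semigroup $P^V_t=\e^{t\A_V}$ in $\mathcal C$. The related process has continuous paths, and its law up to the exit from $K_\rho$ depends only on $V|_{K_\rho}$. The points at infinity are inaccessible traps. For $\lam>0$, the resolvent $R^V_\lam=(\lam-\A_V)^{-1}$ has the following kernel with respect to $m\coloneqq w\mu$, for $x$ on the $i$th and $y$ on the $j$th edge:
\begin{equation}\label{m:3}
\frac{2[i=j]}{q_i}\,k_i(|x|\wedge|y|)\,\ell_i(|x|\vee|y|)+\frac{2\ell_i(|x|)\ell_j(|y|)}{\sum_n q_n|(w_n\ell_n')(0)|}.
\end{equation}
Here $[\cdot]$ is the Iverson bracket, $k_i$ and $\ell_i$ solve $(w_if')'=2\lam w_if$, we have $k_i(0)=0$ and $(w_ik_i')(0)=\ell_i(0)=1$, and $\ell_i$ is positive and decreasing. The kernel is symmetric, so by uniqueness of Laplace transforms
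\begin{equation}\label{m:4}
\text{the measure }m(\mathrm dx)P^V_t(x,\mathrm dy)\text{ on }K\times K\text{ is symmetric.}
\end{equation}

For $V=0$ we drop the superscript. If $\varphi_t$ is the centered Gaussian density of variance $t$, then $P_t$ has the following density with respect to $\mu$ (see \cite{BPY}):
\begin{equation}\label{m:5}
\mathsf p_t(x,y)=2\varphi_t(|x|+|y|)+\frac{[i=j]}{q_i}\bigl(\varphi_t(|x|-|y|)-\varphi_t(|x|+|y|)\bigr).
\end{equation}
In particular $\mathsf p_t(x,y)\ge\varphi_t(d(x,y))$. With $\|\cdot\|_\var$ denoting the total variation norm, we have
\[
\|P^V_t-P_t\|=\sup_{x\in K}\|P^V_t(x,\cdot)-P_t(x,\cdot)\|_\var\le2 .
\]

A \emph{segment} is a subset of $K$ isometric to a compact interval; it may pass through $o$. Integrals over segments are taken with respect to length. We put
\[
\omega_V(h)\coloneqq\sup_{I}\frac1{h^2}\int_I\int_I\bigl|\sinh\bigl(V(y)-V(x)\bigr)\bigr|\ud x\ud y,\qquad h>0,
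\]
the supremum being over all segments of length $h$. Here is our main result.

\begin{thm}\label{thm:main}
There is a constant $C$, depending only on $q_1,\dots,q_N$, such that for every potential $V$ and every $t>0$,
\[
C^{-1}\min\bigl(1,\omega_V(\sqrt t)\bigr)\le\bigl\|\e^{t\A_V}-\e^{t\A}\bigr\|\le C\min\bigl(1,\omega_V(\sqrt t)\bigr).
\]
\end{thm}

\begin{remark}
Let $V=\beta$ on the interval $(\eps,2\eps)$ of one edge, and $V=0$ elsewhere. This is a well for $\beta>0$ and a barrier for $\beta<0$. For $h\ge2\eps$ we have $\omega_V(h)=2\eps(h-\eps)h^{-2}|\sinh\beta|$. So for $t\ge4\eps^2$ the distance is comparable to $\min(1,\eps|\sinh\beta|/\sqrt t)$. Thus the total mass of the drift may tend to infinity as $\eps\to0$, and convergence holds exactly as long as $\eps\e^{|\beta|}\to0$. For the different limits produced by strong drifts see \cite{KT,MP}.
\end{remark}

Taking the supremum over $t$ leads to the BMO seminorm
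\[
\|V\|_*\coloneqq\sup_I\frac1{|I|^{2}}\int_I\int_I|V(y)-V(x)|\ud x\ud y ,
\]
where $I$ runs over all segments. We write $\asymp$ for a two-sided bound with positive constants.

\begin{corollary}
We have $\sup_{t\ge0}\|\e^{t\A_V}-\e^{t\A}\|\asymp\min(1,\|V\|_*)$, with constants depending only on $q_1,\dots,q_N$.
\end{corollary}

\begin{proof}
The lower bound follows from $|\sinh u|\ge|u|$. For the upper bound, apply the John--Nirenberg inequality \cite{JN} on the lines formed by pairs of edges. It gives absolute constants $c_1,c_2>0$ such that, if $0<\|V\|_*<\infty$, the mean of $\exp(c_1|V(y)-V(x)|/\|V\|_*)$ over any $I\times I$ is at most $c_2$. We may assume that $\theta\coloneqq\|V\|_*/c_1\le1$. Since $\sinh\theta u\le\theta\e^u$ for $u\ge0$, we get $\omega_V(h)\le c_2\theta$ for all $h$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Replacing $V(x)$ by $V(hx)$ and $t$ by $t/h^2$ changes neither $\|P^V_t-P_t\|$ nor $\omega_V(\sqrt t)$. Hence each inequality needs to be proved at one time only, and the theorem follows from the two propositions below.

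\begin{proposition}\label{prop:up}
If $\omega_V(2)\le\frac1{100}$, then $\|P^V_4-P_4\|\le C\omega_V(2)$.
\end{proposition}

\begin{proposition}\label{prop:low}
There is an $\eta_0>0$ such that $\|P^V_1-P_1\|<\eta\le\eta_0$ implies $\omega_V(1)\le C\eta$.
\end{proposition}

In this section $C$, $\eta_0$ and the constants in $O(\cdot)$ depend only on the $q_i$; any further dependence is shown by a subscript. Resolvents at complex points act in the complexification of $\mathcal C$.

Since $|\e^u-1|+|\e^{-u}-1|=2|\sinh u|$, for a segment $I$ of length $h$ we have
\begin{equation}\label{p:1}
\int_I\int_I|\sinh(V(y)-V(x))|\ud x\ud y=\int_I\int_I\Bigl|\frac{w(y)}{w(x)}-1\Bigr|\ud x\ud y\le h\delta+\delta^2,
\end{equation}
where $\delta=\int_I(|w-1|+|w^{-1}-1|)$. The inequality comes from the identity $ab-1=(a-1)+(b-1)+(a-1)(b-1)$.

\subsection{Resolvents in a sector}

A \emph{cell} is an interval $[n,n+1]$, $n=0,1,\dots$, on one of the edges. Two cells are \emph{neighbors} if they share an endpoint. We call $V$ \emph{$M$-tame} if, for every cell $J$ and each of its neighbors $J'$,
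\begin{equation}\label{p:2}
\int_Jw\int_Jw^{-1}\le M,\qquad\int_{J'}w\le\e^{1/4}\int_Jw .
\end{equation}

Let $f\in\dom{\A_V}$ and $F=wf'$. The oscillation of $F$ on a cell $J$ is at most $2\|\A_Vf\|\int_Jw$. Also $|\int_JFw^{-1}|\le2\|f\|$ and $\int_Jw\int_Jw^{-1}\ge1$. Therefore
\begin{equation}\label{p:3}
\max_J|F|\le2\bigl(\|f\|+\|\A_Vf\|\bigr)\int_Jw .
\end{equation}
So if $V$ is tame, the quantities $\max_J|F|$, $\int_J|f'|w$ and $\int_J|f'|^2w$ grow at most like $\e^{n/4}$ along the cells $J=[n,n+1]$, and $\int_J|f'|$ stays bounded. This justifies the integration by parts
\begin{equation}\label{p:4}
\int\psi\,\A_Vf\ud m=-\frac12\int F\psi'\ud\mu
\end{equation}
for the continuous test functions $\psi$ used below, which decay like $\e^{-|x|}$. The boundary terms at $o$ cancel by (c).

Let $\Sigma=\{\lam\in\mathbb C:|\lam|\ge2,\ |\arg\lam|\le\frac{2\pi}3\}$, and let $\Gamma$ be its boundary, oriented upwards. The next proof uses exponential weights in the manner familiar from heat kernel estimates \cite{D}.

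\begin{lemma}\label{lem:sector}
If $V$ is $M$-tame, then $\Sigma$ lies in the resolvent set of $\A_V$, and $\|R^V_\lam\|\le C_M$ on $\Sigma$. Moreover,
\begin{equation}\label{p:5}
\A_V^{\,j}P^V_t=\frac1{2\pi\ii}\int_\Gamma\lam^j\e^{\lam t}R^V_\lam\ud\lam,\qquad t>0,\ j=0,1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\lam\in\Sigma$, $f\in\dom{\A_V}$ and $g=\lam f-\A_Vf$. Fix a point $z$ in a cell $J_0$, and normalize $w$ so that $\int_{J_0}w=1$. Put
\[
\phi=\e^{-d(z,\cdot)},\qquad a^2=\int|f|^2\phi\ud m,\qquad b^2=\int|f'|^2\phi\ud m,\qquad c^2=\int|g|^2\phi\ud m .
\]
By \eqref{p:2}, $c\le C\|g\|$. Formula \eqref{p:4} with $\psi=\bar f\phi$ reads
\[
\lam a^2+\tfrac12b^2=\int g\bar f\phi\ud m-\tfrac12\int f'\bar f\phi'\ud m .
\]
Since $|\arg\lam|\le\frac{2\pi}3$ and $|\lam|\ge2$, the left side has modulus at least $\frac12(|\lam|a^2+\frac12b^2)\ge a^2+\frac14b^2$. The right side has modulus at most $ac+\frac12ab\le ac+\frac12a^2+\frac18b^2$. Hence $a\le2c$ and $b\le4c$. By the Cauchy--Schwarz inequality,
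\[
|f(z)|\le\int_{J_0}|f|w+\int_{J_0}|f'|\le C(a+\sqrt M\,b)\le C_M\|g\| .
\]
Thus $\|f\|\le C_M\|\lam f-\A_Vf\|$ for all $\lam\in\Sigma$. It follows that the part of $\Sigma$ lying in the resolvent set is closed as well as open in $\Sigma$. It contains $2$, so it is all of $\Sigma$.

For $g\in\dom{\A_V^2}$ we have $R^V_\lam g=\lam^{-1}g+\lam^{-2}\A_Vg+\lam^{-2}R^V_\lam\A_V^2g$. So the vertical line in the Laplace inversion formula for $P^V_tg$ may be deformed to $\Gamma$. This gives \eqref{p:5} for $j=0$ by density, and for $j=1$ by differentiation in $t$.
\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{lem:cells}
If $\eta\coloneqq\omega_V(2)\le\frac1{100}$, then $V$ is $2$-tame. If moreover $\int_{J_0}w=1$, and the cell $J$ is reached from the cell $J_0$ in $n$ steps between neighbors, then
\[
\int_J\bigl(|w-1|+|w^{-1}-1|\bigr)\le C\eta\,\e^{n/4}.
\]
\end{lemma}

\begin{proof}
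Write $c_J=\int_Jw$ and $s_J=\int_Jw^{-1}$. If $J$ and $J'$ are equal or neighbors, they lie in a segment of length $2$. By \eqref{p:1}, the integral of $|w(y)/w(x)-1|$ over $J\times J'$ is then at most $4\eta$. Moving one or both integrations inside the modulus, we get
\[
\int_J|s_Jw-1|\le4\eta,\qquad\int_J|c_Jw^{-1}-1|\le4\eta,\qquad|s_Jc_{J'}-1|\le4\eta .
\]
The last inequality gives $|\ln(s_Jc_{J'})|\le5\eta$ and $|\ln(c_{J'}/c_J)|\le10\eta$, so $V$ is $2$-tame. If $c_{J_0}=1$, then $|\ln c_J|$ and $|\ln s_J|$ are at most $10\eta(n+1)$. Hence
\[
\int_J|w-1|\le4\eta s_J^{-1}+|s_J^{-1}-1|\le14\eta(n+1)\e^{(n+1)/10}\le C\eta\,\e^{n/4},
\]
and the same argument applies to $w^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:up}]
Let $\eta=\omega_V(2)$, $\|g\|\le1$, $f=R^V_{1/2}g$ and $F=wf'$. Then $f$ and $\A_Vf=\frac12f-g$ have norm at most $2$. Fix $z$ in a cell $J_0$, and normalize $w$ so that $\int_{J_0}w=1$.

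Let $\gamma(y)$ be the kernel \eqref{m:3} for $V=0$, $\lam=\frac12$ and $x=z$; here $k_i(x)=\sinh x$ and $\ell_i(x)=\e^{-x}$. Then $|\gamma|+|\gamma'|\le C\e^{-d(z,\cdot)}$, and
\[
R_{1/2}g(z)=\int g\gamma\ud\mu,\qquad f(z)=\frac12\int(f\gamma+f'\gamma')\ud\mu,
\]
the second formula by integration by parts. Combining these with \eqref{p:4} for $\psi=\gamma$ gives
\[
f(z)-R_{1/2}g(z)=\int(1-w)\,\gamma\,\A_Vf\ud\mu+\frac12\int(w^{-1}-1)\,F\gamma'\ud\mu .
\]
At most $N$ cells lie exactly $n$ steps away from $J_0$. On each of them $|F|\le8\e^{n/4}$ by \eqref{p:3}. By Lemma \ref{lem:cells}, each contributes at most $C\eta\,\e^{-n}\e^{n/4}\e^{n/4}$ to the right side. Summing over $n$, we obtain $\|R^V_{1/2}-R_{1/2}\|\le C\eta$.

Next we use a standard consequence of the resolvent equation (cf.\ \cite{Ka}):
\begin{equation}\label{p:6}
R^V_\lam-R_\lam=\bigl(1+(\tfrac12-\lam)R^V_\lam\bigr)\bigl(R^V_{1/2}-R_{1/2}\bigr)\bigl(1+(\tfrac12-\lam)R_\lam\bigr).
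\end{equation}
Lemma \ref{lem:sector}, applied to $V$ and to $0$, now gives $\|R^V_\lam-R_\lam\|\le C|\lam|^2\eta$ on $\Gamma$. It remains to insert this into \eqref{p:5}.
\end{proof}

\subsection{The lower bound}

Throughout this subsection $Q\coloneqq P^V_1$ and $\|Q-P_1\|<\eta\le\eta_0$. We decrease $\eta_0$ finitely many times. The mean of $w$ over a segment $I$ is denoted by $w_I$. When working on the $i$th edge, we fix $j\ne i$ and put
\begin{equation}\label{p:7}
\xi_i=1,\qquad\xi_j=-q_i/q_j,\qquad\xi_l=0\ \text{ for }l\ne i,j,
\end{equation}
so that $\sum_lq_l\xi_l=0$.

We first control $w$ by reversibility. Then we obtain a rough bound on $1/w$, which makes Lemma \ref{lem:sector} available. Finally, approximate eigenfunctions turn the rough bound into a sharp one.

\begin{lemma}\label{lem:mass}
For each segment $I$ of length $L$ we have $\int_I|w/w_I-1|\le C_L\eta$.
\end{lemma}

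\begin{proof}
Consider the measure $w(x)\mathsf p_1(x,y)\mu(\mathrm dx)\mu(\mathrm dy)$ on $I\times I$. In total variation it is within $\eta\,m(I)$ of $m(\mathrm dx)Q(x,\mathrm dy)$, which is symmetric by \eqref{m:4}. So it is within $2\eta\,m(I)$ of its own transpose. Since $\mathsf p_1$ is symmetric and at least $\varphi_1(L)$ on $I\times I$,
\[
\varphi_1(L)\int_I\int_I|w(x)-w(y)|\,\mu(\mathrm dx)\mu(\mathrm dy)\le2\eta\,m(I).
\]
The claim follows, because $\mu$ is comparable to length.
\end{proof}

\begin{lemma}\label{lem:tame}
If $\eta_0$ is small enough, then $V$ is $C$-tame.
\end{lemma}

\begin{proof}
The second condition in \eqref{p:2} follows from Lemma \ref{lem:mass} with $L=2$. To prove the first, let $J=[n,n+1]$ lie on the $i$th edge. Define
\[
g_l(x)=\xi_l\min\bigl(1,(x-n)^+\bigr),\qquad U=\int_0^1P^V_sg\ud s,\qquad U_0=\int_0^1P_sg\ud s .
\]
Then $\|U\|\le\|g\|\le C$, $\A_VU=Qg-g$ and $\A U_0=P_1g-g$. From now on all functions are restricted to the $i$th edge. By \eqref{m:5},
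\[
U_0'(x)=\int_0^1\!\int_J\bigl(\varphi_s(x-y)+\varphi_s(x+y)\bigr)\ud y\ud s .
\]
Hence $U_0'\ge c_0\coloneqq\int_0^1\varphi_s(1)\ud s$ on $J$. Fix $L\ge2$, depending only on the $q_l$, so large that
\[
2\int_0^1\varphi_s(L-1)\ud s+\frac{4\|g\|}L\le\frac{c_0}4 .
\]
The first term bounds $|U_0'|$ on $[n+L,\infty)$.

Let $I=[n,n+2L]$, and normalize $w$ so that $w_I=1$. By the Cauchy--Schwarz inequality, $\int_{n+L}^{n+2L}w^{-1}\ge L/2$. Since $|\int_{n+L}^{n+2L}U'|\le2\|g\|$, there is an $x_*\in[n+L,n+2L]$ with $|(wU')(x_*)|\le4\|g\|/L$. Thus $|wU'-U_0'|\le c_0/4$ at $x_*$. On the other hand,
\[
(wU'-U_0')'=2(w-1)(Qg-g)+2(Q-P_1)g,
\]
and by Lemma \ref{lem:mass} this function has norm at most $C\eta$ in $L^1(I)$. For small $\eta_0$ it follows that $wU'\ge c_0/2$ on $J$. Therefore
\[
\frac{c_0}2\int_Jw^{-1}\le U(n+1)-U(n)\le2\|g\| .
\]
As $\int_Jw\le2L$, the proof is complete.
\end{proof}

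\begin{lemma}\label{lem:calc}
If $\eta_0$ is small enough, then
\[
\|(\A_V+\tfrac12)Qg\|\le C\|Qg-\e^{-1/2}g\|,\qquad g\in\mathcal C .
\]
\end{lemma}

\begin{proof}
Let $\Psi(\lam)=(\lam+\frac12)\e^\lam/(\e^\lam-\e^{-1/2})$. Its poles are $-\frac12+2\pi\ii n$, $n\ne0$, and they lie in the interior of $\Sigma$. On the closure of $\mathbb C\setminus\Sigma$, the function $\Psi$ is holomorphic and decays exponentially. By Lemmas \ref{lem:sector} and \ref{lem:tame}, the operator $B=\frac1{2\pi\ii}\int_\Gamma\Psi(\lam)R^V_\lam\ud\lam$ has norm at most $C$. Now
\[
R^V_\lam(Q-\e^{-1/2})g=(\e^\lam-\e^{-1/2})R^V_\lam g-\int_0^1\e^{\lam(1-s)}P^V_sg\ud s .
\]
Multiply by $\Psi(\lam)$ and integrate over $\Gamma$. The last term is entire and bounded outside $\Sigma$, so by Cauchy's theorem it contributes nothing. By \eqref{p:5}, we obtain $B(Q-\e^{-1/2})g=(\A_V+\frac12)Qg$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
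Let $I$ be a segment of length $7$ in the $i$th edge, and normalize $w$ so that $w_I=1$. Lemmas \ref{lem:mass} and \ref{lem:tame} give
\begin{equation}\label{p:8}
\int_I|w-1|\le C\eta,\qquad\int_Iw^{-1}\le C .
\end{equation}
Put $\sigma=w+w^{-1}-2\ge0$, so that $w^{-1}-1=\sigma+(1-w)$. We will show that $\int_I\sigma\le C\eta$.

\emph{Step 1. Approximate eigenfunctions.} Let $f$ be given either by $f_l(x)=\cos x$ for all $l$, or by $f_l(x)=\xi_l\sin x$ for all $l$. Take a smooth, compactly supported $\chi$ equal to $1$ on $[0,1]$, and put $f^n(x)=\chi(|x|/n)f(x)$. Then $f^n\in\dom\A$ and $\|(\A+\frac12)f^n\|\le C/n$. Consequently $\|P_1f^n-\e^{-1/2}f^n\|\le C/n$.

Choose $n\ge1/\eta$ so large that $f^n=f$ on $I$. Then $\|Qf^n-\e^{-1/2}f^n\|\le C\eta$. By Lemma \ref{lem:calc}, the function $u=\e^{1/2}Qf^n$ satisfies
\begin{equation}\label{p:9}
u=f+O(\eta),\qquad\A_Vu=-\tfrac12f+O(\eta)\qquad\text{uniformly on }I .
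\end{equation}

\emph{Step 2. Comparison of fluxes.} By \eqref{p:9}, we have $(wu'-f')'=(1-w)f+O(\eta)w$ on $I$. By \eqref{p:8}, there is thus a real constant $c$ with $wu'=f'+c+O(\eta)$ on $I$. Divide by $w$ and integrate over an interval $I'\subset I$. Since $\int_{I'}u'=\int_{I'}f'+O(\eta)$, another use of \eqref{p:8} gives
\begin{equation}\label{p:10}
\int_{I'}f'\sigma+c\int_{I'}w^{-1}=O(\eta).
\end{equation}
Because $7>2\pi$, the segment $I$ contains a unit interval on which $f'\ge0$, and one on which $f'\le0$. On each of them the integral of $w^{-1}$ is at least $\frac17$. Since $\sigma\ge0$, the first interval gives $c\le C\eta$ and the second gives $c\ge-C\eta$.

So the second term in \eqref{p:10} is $O(\eta)$ for every $I'$. Splitting $I$ into at most four intervals on which $f'$ has constant sign, we get $\int_I|f'|\sigma\le C\eta$. Adding this for the two choices of $f$, and using $|\sin|+|\cos|\ge1$, yields $\int_I\sigma\le C\eta$. Hence
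\begin{equation}\label{p:11}
\int_I\bigl(|w-1|+|w^{-1}-1|\bigr)\le C\eta .
\end{equation}

\emph{Step 3. Conclusion.} Every unit segment lies in a segment $I^*$ of length $14$ each half of which is contained in a single edge. By Lemma \ref{lem:mass}, the means of $w$ over the halves equal $(1+O(\eta))w_{I^*}$. So \eqref{p:11} also holds on $I^*$, under the normalization $w_{I^*}=1$. Now \eqref{p:1} gives $\omega_V(1)\le C\eta$.
\end{proof}

\section{Consequences for Portenko-type approximations}\label{sec:approx}

\subsection{Rates of convergence}

Let the $a_i$ be locally integrable on $[0,\infty)$, and suppose that the integrals $\alpha_i=\int_0^\infty a_i$ converge, possibly only conditionally. Put $b_i(x)=\int_x^\infty a_i$. Given positive $p_i$ with sum $1$, define $q_i$ by \eqref{i:2}. Let $V_\eps$ be the potential \eqref{m:2} of the drifts $\eps^{-1}a_i(x/\eps)$. By scaling, the error
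\[
\mathcal E(H)\coloneqq\|\e^{t\A_{V_\eps}}-\e^{t\A}\|
\]
depends only on $H=\sqrt t/\eps$.

\begin{corollary}\label{cor:rates}
As $H\to\infty$, the following hold, with constants depending on the $a_i$ and $p_i$.
\begin{itemize}
\item[(a)] $\mathcal E(H)\to0$.
\item[(b)] $\mathcal E(H)=O(1/H)$ if and only if all the $b_i$ are integrable. In that case $\mathcal E(H)\asymp1/H$, unless all the $a_i$ vanish almost everywhere.
\item[(c)] Suppose that $x^\theta b_i(x)\to\beta_i\in\mathbb R$ as $x\to\infty$, with some $\beta_i\ne0$. Then $\mathcal E(H)\asymp H^{-\theta}$ if $0<\theta<1$, and $\mathcal E(H)\asymp H^{-1}\ln H$ if $\theta=1$.
\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{i:2}, $V_\eps(x)=-2b(x/\eps)$ up to an additive constant common to all edges. Since $b$ is bounded, Theorem \ref{thm:main} gives
\[
\mathcal E(H)\asymp\Omega(H)\coloneqq\sup_{|I|=H}\frac1{H^2}\int_I\int_I|b(y)-b(x)|\ud x\ud y\le\frac2H\sup_{|I|=H}\int_I|b| .
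\]
As $b$ vanishes at infinity, this proves (a) and all the upper bounds. Next, $H^{-1}\int_0^H|b_i(y)-b_i(x)|\ud y\to|b_i(x)|$ for each $x$. Fatou's lemma gives $\liminf H\Omega(H)\ge\int_0^\infty|b_i|$, which completes (b). The lower bounds in (c) follow from $H\Omega(H)\ge|\int_0^{H/2}b_i-\int_{H/2}^Hb_i|$.
\end{proof}

\subsection{From strong convergence to convergence in total variation}

Now let $V_\eps$, $\eps>0$, be arbitrary potentials. We write $w_\eps$, $\A_\eps$ and $P^\eps_t$ for the related objects.

\begin{thm}\label{thm:equiv}
As $\eps\to0$, the following are equivalent.
\begin{itemize}
\item[(i)] $P^\eps_t\to P_t$ strongly in $\mathcal C$, uniformly for $t$ in compact subsets of $[0,\infty)$.
\item[(ii)] $\int_{K_\rho}\e^{V_\eps}\ud\mu\int_{K_\rho}\e^{-V_\eps}\ud\mu\to\rho^2$ for every $\rho>0$.
\item[(iii)] $\|P^\eps_t(x,\cdot)-P_t(x,\cdot)\|_\var\to0$, uniformly for $x$ in bounded subsets of $K$ and $t$ in compact subsets of $(0,\infty)$.
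\end{itemize}
\end{thm}

Under \eqref{i:1} and \eqref{i:2}, the potentials \eqref{m:2} converge boundedly, away from $o$, to a constant. So (ii) holds, and the theorem contains the convergence theorem of \cite{BP} for the infinite graph. Even under \eqref{i:1}, the restriction to bounded sets in (iii) is needed: by Theorem \ref{thm:main}, a fixed bump of drift escaping to infinity rules out convergence in norm.

The new assertion here is (iii). The equivalence of (i) and (ii) can also be derived from the criterion of \cite{KT}. For completeness we include a short proof, which uses the same exit problems as that paper.

We first reformulate (ii), using an observation that goes back to Sarason \cite{S}. For a given $\rho$, the limit relation in (ii) holds if and only if the $w_\eps$ can be normalized so that
\begin{equation}\label{a:1}
w_\eps\to1\quad\text{and}\quad w_\eps^{-1}\to1\qquad\text{in }L^1(K_\rho).
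\end{equation}
Indeed, normalize so that the two integrals in (ii) are equal. Then $\sigma_\eps\coloneqq w_\eps+w_\eps^{-1}-2\ge0$ has integral tending to $0$. This implies \eqref{a:1}, because
\begin{equation}\label{a:2}
|w_\eps-1|+|w_\eps^{-1}-1|=\sqrt{\sigma_\eps(\sigma_\eps+4)}\le\sigma_\eps+2\sqrt{\sigma_\eps}.
\end{equation}
The converse is clear.

\begin{lemma}\label{lem:nec}
Condition (i) implies condition (ii).
\end{lemma}

\begin{proof}
By (i), the resolvents converge strongly. So for each $f\in\dom\A$ there are $f_\eps\in\dom{\A_\eps}$ with $f_\eps\to f$ and $\A_\eps f_\eps\to\A f$ uniformly. Fix $\rho$, let $\tau$ be the hitting time of $\{|x|=\rho\}$, and put
\[
s_{\eps,i}(x)=\int_0^xw_{\eps,i}^{-1},\qquad\psi_{\eps,i}(x)=1-\frac{s_{\eps,i}(x)}{s_{\eps,i}(\rho)} .
\]
Normalize $w_\eps$ so that the numbers $q_{\eps,i}\coloneqq q_i\rho/s_{\eps,i}(\rho)$ have sum $1$. By the usual formulae, $\psi_\eps(x)$ is the probability of reaching $o$ from $x$ before $\tau$. For the process started at $o$, the probability of being on the $i$th edge at time $\tau$ is $q_{\eps,i}$, and $\mathsf E^\eps_o\tau=2\rho\int_{K_\rho}\psi_\eps w_\eps\ud\mu$.

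First take $f\in\dom\A$ equal to $|x|^2$ on $K_\rho$. Dynkin's formula for $f_\eps$ shows that $\mathsf E^\eps_x\tau\to\rho^2-|x|^2$ uniformly on $K_\rho$. Next take $f$ with $f_l(x)=\xi_lx$ on $K_\rho$, with $\xi$ as in \eqref{p:7}. Dynkin's formula at $\tau$, for the process started at $o$, gives $\sum_lq_{\eps,l}\xi_l\to0$ for all such $\xi$. Hence $q_{\eps,i}\to q_i$, that is, $s_{\eps,i}(\rho)\to\rho$. Stopping also at $o$ gives $\psi_\eps(x)\to1-|x|/\rho$ uniformly on $K_\rho$.

It follows that each of the integrals
\[
\int_{K_\rho}\psi_\eps w_\eps\ud\mu,\qquad\int_{K_\rho}\psi_\eps w_\eps^{-1}\ud\mu=\frac12\sum_iq_is_{\eps,i}(\rho),\qquad\int_{K_\rho}\psi_\eps\ud\mu
\]
tends to $\rho/2$. Thus $\int_{K_\rho}\psi_\eps\sigma_\eps\ud\mu\to0$. By \eqref{a:2}, we get \eqref{a:1} on $K_{\rho'}$ for every $\rho'<\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Assume (ii). Fix $0<t_0<t_1$, $\rho_0>0$ and $\rho>\rho_0+1$, and normalize so that \eqref{a:1} holds. Let $\widetilde V_\eps$ equal $V_\eps$ on $K_\rho$ and $0$ elsewhere. By \eqref{p:1} and Theorem \ref{thm:main}, the related semigroups $\widetilde P^\eps_t$ converge to $P_t$ in norm, uniformly in $t\ge t_0$. Since $t_0$ is arbitrary, their resolvents converge too. The original and the modified process have the same law up to the hitting time $\tau$ of $\{|x|=\rho\}$. Hence, for $x\in K_{\rho_0}$ and $t\le t_1$,
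\[
\|P^\eps_t(x,\cdot)-\widetilde P^\eps_t(x,\cdot)\|_\var\le2\,\mathsf P^\eps_x(\tau\le t_1)\le2\e^{t_1}\,\mathsf E^\eps_x\e^{-\tau}.
\]
Let $g(x)=\min(1,|x|/\rho)$ and $u_\eps=R^{\widetilde V_\eps}_1g$. By the strong Markov property, $u_\eps(x)\ge\mathsf E^\eps_x\e^{-\tau}\min_{|y|=\rho}u_\eps(y)$. Moreover $u_\eps\to R_1g$. The radial part of the Walsh process is a reflected Brownian motion, so $\|R_1g-g\|\le1/\rho$. Therefore
\[
\limsup_{\eps\to0}\ \sup_{|x|\le\rho_0,\ t_0\le t\le t_1}\|P^\eps_t(x,\cdot)-P_t(x,\cdot)\|_\var\le2\e^{t_1}\frac{\rho_0+1}{\rho-1}.
\]
Letting $\rho\to\infty$ gives (iii).

Assume (iii), and let $\lam>0$. Let $g\in\mathcal C$ be constant on each edge outside a bounded set; such functions are dense. By dominated convergence, $f_\eps\coloneqq(\lam-\A_\eps)^{-1}g$ tends to $f\coloneqq R_\lam g$ uniformly on bounded sets. For large $\rho$, the function $v=f_{\eps,i}-g_i(\infty)/\lam$ solves $(w_{\eps,i}v')'=2\lam w_{\eps,i}v$ on $[\rho,\infty)$ and vanishes at infinity. By the maximum principle, $|v|\le|v(\rho)|$ there. The same holds with $f$ in place of $f_\eps$. Hence
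\[
\limsup_{\eps\to0}\|f_\eps-f\|\le2\max_i|f_i(\rho)-g_i(\infty)/\lam|,
\]
and the right side tends to $0$ as $\rho\to\infty$. The Trotter--Kato theorem gives (i). Lemma \ref{lem:nec} completes the proof.
\end{proof}

\section{A version on the finite graph}\label{sec:finite}

In this section the state space is $K_r$ for a fixed $r>0$, and operators act in $C(K_r)$. A potential is now any measurable $V$ such that $w=\e^V$ and $1/w$ are integrable. To the definitions of $\A_V$ and $\A$ we add the reflecting conditions $(w_if_i')(r)=0$. Formulae \eqref{m:3} and \eqref{m:4} remain valid, with $(w_i\ell_i')(r)=0$.

A barrier very close to a reflecting end cuts off almost nothing, so $\omega_V$ has to be replaced. Let $\pi_V=m/m(K_r)$ be the stationary distribution, and let
\[
T_i(V)=2\iint_{0<x<y<r}\e^{V_i(y)-V_i(x)}\ud x\ud y
\]
be the mean time needed to reach $o$ from the outer end of the $i$th edge. For the Walsh process these are $\pi_0=\mu/r$ and $r^2$. We put
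\[
\Delta_V\coloneqq\|\pi_V-\pi_0\|_\var+\sum_i|T_i(V)-r^2| .
\]

\begin{thm}\label{thm:finite}
For each $t_0>0$ there is a constant $C$, depending only on $t_0$, $r$ and the $q_i$, such that for every potential $V$,
\[
C^{-1}\min(1,\Delta_V)\le\|\e^{t_0\A_V}-\e^{t_0\A}\|\le\sup_{t\ge t_0}\|\e^{t\A_V}-\e^{t\A}\|\le C\min(1,\Delta_V).
\]
Moreover, for any family of potentials $V_\eps$, the semigroups $\e^{t\A_{V_\eps}}$ converge strongly to $\e^{t\A}$ if and only if $\Delta_{V_\eps}\to0$.
\end{thm}

By scaling we may take $r=1$. Constants may now depend on $t_0$. Normalize $w$ so that $m(K_1)=1$, and write
\[
\Delta=\Delta_V,\qquad\delta=\int|w-1|\ud\mu=\|\pi_V-\pi_0\|_\var,\qquad E_i(x,y)=\frac{w_i(y)}{w_i(x)}-1 .
\]
Double integrals are taken over $0<x<y<1$, and $E_i^\pm$ are the positive and negative parts of $E_i$. Treating the cases $w_i(x)\ge\frac12$ and $w_i(x)<\frac12$ separately, we see that $E_i^-(x,y)\le2|w_i(x)-1|+2|w_i(y)-1|$. Since $T_i(V)-1=2\iint E_i$, it follows that
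\begin{equation}\label{f:1}
\iint E_i^-\le C\delta,\qquad\Delta\asymp\delta+\sum_i\iint|E_i| .
\end{equation}
For $f\in\dom{\A_V}$, the boundary conditions give $\int\A_Vf\ud m=0$ and
\begin{equation}\label{f:2}
f_i(z)=f(o)-2\int_0^z\!\int_x^1\bigl(1+E_i(x,y)\bigr)(\A_Vf)_i(y)\ud y\ud x .
\end{equation}

Finally, $P_t$ has density $n_t-n_t^0+[i=j]q_i^{-1}n^0_t$ with respect to $\mu$. Here $n_t$ and $n^0_t$ are the heat kernels on $[0,1]$ with the Neumann condition at $1$ and, respectively, the Neumann and the Dirichlet condition at $0$. This density is symmetric and continuous, and by the method of images it is at least $2\varphi_t(2)$.

\subsection{The upper bound}

We may assume that $\Delta$ is positive and small. Let $\|g\|\le1$.

\emph{Step 1. Resolvents.} Let $f=R^V_{1/2}g$ and $v=\A_Vf$. Then $\|v\|\le2$ and $\bar v\coloneqq\int v\ud\mu=O(\Delta)$. Define
\begin{equation}\label{f:3}
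\hat f_i(z)=f(o)-2\int_0^z\!\int_x^1(v_i(y)-\bar v)\ud y\ud x .
\end{equation}
Then $\hat f\in\dom\A$ and $\A\hat f=v-\bar v$. By \eqref{f:1} and \eqref{f:2}, $\|\hat f-f\|\le C\Delta$. Hence $\|(\frac12-\A)\hat f-g\|\le C\Delta$, and so $\|R^V_{1/2}-R_{1/2}\|\le C\Delta$.

\emph{Step 2. Points away from the ends.} Put $\theta=\Delta/\min_iq_i$ and $\rho=1-2\theta$. For $x\le\rho$ we have $\int_x^1w_i\ge1-x-\theta\ge\frac12(1-x)$. Thus
\[
\frac1{w_i(x)}\le\frac2{1-x}\int_x^1(1+E_i)\ud y\le2+\frac1\theta\int_x^1|E_i|\ud y,
\]
and \eqref{f:1} gives $\int_0^\rho w_i^{-1}\le C$. Also $m(K_\rho)\ge\frac12$. The proof of Lemma \ref{lem:sector}, with $\phi=1$ and $K_\rho$ in place of $J_0$, therefore shows that
\[
|f(z)|\le C\|\lam f-\A_Vf\|,\qquad z\in K_\rho,\ \lam\in\Sigma,\ f\in\dom{\A_V}.
\]
The same inequality holds on all of $K_1$ with a constant depending on $V$. So $\Sigma$ lies in the resolvent set, \eqref{p:5} is valid, and, taking $V=0$, we have $\|R_\lam\|\le C$ on $\Sigma$.

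In \eqref{p:6} the operator $R^V_\lam$ occurs only in the leftmost factor. Evaluating \eqref{p:5} and \eqref{p:6} at $z\in K_\rho$, we thus obtain
\begin{equation}\label{f:4}
|P^V_tg(z)-P_tg(z)|\le C\Delta,\qquad|\partial_tP^V_tg(z)|\le C,\qquad t\in[\tfrac12t_0,2t_0].
\end{equation}

\emph{Step 3. Points near the ends.} Let $z'\notin K_\rho$ lie on the $i$th edge. Let $z$ be the point of that edge with $|z|=\rho$, and $\tau$ its hitting time. Then
\[
\mathsf E_{z'}\tau\le2\int_\rho^1\!\int_x^1(1+E_i)\ud y\ud x\le C\Delta .
\]
For $t\in[t_0,2t_0]$, the strong Markov property and the second bound in \eqref{f:4} give
\[
|P^V_tg(z')-P^V_tg(z)|\le C\,\mathsf E_{z'}\tau+2\,\mathsf P_{z'}(\tau>\tfrac12t_0)\le C\Delta .
\]
The same argument applies to $P_t$, with the same $\rho$. Hence $\|P^V_t-P_t\|\le C\Delta$ for $t\in[t_0,2t_0]$.

\emph{Step 4. Large times.} Write $t\ge t_0$ as $ns$ with $n\in\mathbb N$ and $s\in[t_0,2t_0]$. Then
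\[
P^V_tg-P_tg=\sum_{j=0}^{n-1}P^V_{(n-1-j)s}(P^V_s-P_s)P_{js}g .
\]
The operator $P^V_s-P_s$ annihilates constants. The density of $P_s$ is bounded below by some $c>0$, uniformly in $s\in[t_0,2t_0]$. By Doeblin's argument, the oscillation of $P_{js}g$ is at most $2(1-c)^j$. So the sum has norm at most $C\Delta$. \qed

\subsection{The lower bound}

Let $Q=P^V_{t_0}$ and $P=P_{t_0}$. We may assume that $\eta\coloneqq\|Q-P\|$ is small. The proof of Lemma \ref{lem:mass}, with $K_1$ in place of $I$, gives $\delta\le C\eta$. By \eqref{f:1}, it remains to show that $S\coloneqq\iint|E_i|$ is at most $C\eta$ for each $i$.

\emph{Step 1. An approximate eigenfunction.} Let $f_l(x)=\xi_l\sin\frac{\pi x}2$, with $\xi$ as in \eqref{p:7}. Then $\A f=-\nu f$ with $\nu=\pi^2/8$. Since $P$ is compact, there is a circle centered at $\e^{-\nu t_0}$ that lies in the right half-plane and in the resolvent set of $P$. For small $\eta$ it lies in the resolvent set of $Q$ too, and $\|(\zeta-Q)^{-1}-(\zeta-P)^{-1}\|\le C\eta$ on it. Integrating over this circle, put
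\[
u=\frac1{2\pi\ii}\oint(\zeta-Q)^{-1}f\ud\zeta,\qquad v=\frac1{2\pi\ii\,t_0}\oint\ln\zeta\,(\zeta-Q)^{-1}f\ud\zeta .
\]
With $P$ in place of $Q$, these integrals equal $f$ and $-\nu f$. Thus $\|u-f\|+\|v+\nu f\|\le C\eta$.

We claim that $\A_Vu=v$. The operator $R^V_1$ has a continuous symmetric kernel and dense range. So $L^2(m)$ has an orthonormal basis of functions $e_n\in\dom{\A_V}$ with $\A_Ve_n=-\nu_ne_n$ and $\nu_n\ge0$. By \eqref{m:4},
\[
\langle(\zeta-Q)^{-1}f,e_n\rangle=(\zeta-\e^{-\nu_nt_0})^{-1}\langle f,e_n\rangle .
\]
Hence $\langle v,e_n\rangle=-\nu_n\langle u,e_n\rangle$ for all $n$. This means that $u=R^V_1(u-v)$, which proves the claim.

\emph{Step 2. Estimate of $S$.} Subtract \eqref{f:2} for $f$ and $\A$ from \eqref{f:2} for $u$ and $\A_V$, both at $z=1$. We get
\[
\Bigl|\iint E_i(x,y)\sin\tfrac{\pi y}2\ud x\ud y\Bigr|\le C\eta(1+S).
\]
Since $\iint E_i^-\le C\eta$, it follows that
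\begin{equation}\label{f:5}
\iint_{y\ge1/2}E_i^+\le C\eta(1+S).
\end{equation}
For $x\le\frac12$, the bound $\delta\le C\eta$ gives $\int_x^1w_i=2(1-x)(1+O(\eta))\int_{1/2}^1w_i$. Dividing by $w_i(x)$, we obtain
\[
\int_x^1E_i(x,y)\ud y\le C\eta+C\int_{1/2}^1E_i^+(x,y)\ud y,\qquad x\le\tfrac12 .
\]
Together with \eqref{f:5}, which also covers the range $x\ge\frac12$, this yields
\[
S=\iint E_i+2\iint E_i^-\le C\eta(1+S).
\]
Since $S$ is finite and $\eta$ is small, $S\le C\eta$. \qed

\subsection{Strong convergence}

If $\Delta_{V_\eps}\to0$, the semigroups converge by the upper bound. Conversely, suppose that they converge strongly, so that the resolvents do too.

Choose $v\in C(K_1)$ equal to $-1$ on the $i$th edge, with $\int v\ud\mu=0$. Formula \eqref{f:3} provides an $f\in\dom\A$ with $\A f=v$, and then $f_i(1)-f(o)=1$. Take $f_\eps\to f$ with $\A_{V_\eps}f_\eps\to v$. By \eqref{f:2}, $f_{\eps,i}(1)-f_\eps(o)=(1+o(1))T_i(V_\eps)$. Hence $T_i(V_\eps)\to1$.

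The proof of Lemma \ref{lem:nec} applies without change for $\rho<1$. So, under the normalization $\int_{K_{1/2}}w_\eps\ud\mu=\frac12$, relation \eqref{a:1} holds for every $\rho<1$. Now
\[
T_i(V_\eps)\ge2\iint_{y<\rho}\frac{w_{\eps,i}(y)}{w_{\eps,i}(x)}\ud x\ud y+2\int_0^\rho w_{\eps,i}^{-1}\int_\rho^1w_{\eps,i},
\]
and therefore $\limsup_{\eps\to0}\int_\rho^1w_{\eps,i}\le(1-\rho^2)/(2\rho)$. Letting $\rho\to1$, we see that $w_\eps\to1$ in $L^1(K_1)$. Thus $\|\pi_{V_\eps}-\pi_0\|_\var\to0$, and $\Delta_{V_\eps}\to0$. This completes the proof of Theorem \ref{thm:finite}. \qed

\begin{thebibliography}{99}

\bibitem{BPY} M. Barlow, J. Pitman and M. Yor, \emph{On Walsh's Brownian motions}, S\'eminaire de Probabilit\'es XXIII, Lecture Notes in Math. 1372, Springer, 1989, 275--293.

\bibitem{BP} A. Bobrowski and A. Pilipenko, \emph{On Portenko's approximation of skew Brownian motion}, arXiv:2601.20440 (2026).

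\bibitem{CQHZ} Z.-Q. Chen, Z. Qian, Y. Hu and W. Zheng, \emph{Stability and approximations of symmetric diffusion semigroups and kernels}, J. Funct. Anal. 152 (1998), 255--280.

\bibitem{D} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{FW93} M. I. Freidlin and A. D. Wentzell, \emph{Diffusion processes on graphs and the averaging principle}, Ann. Probab. 21 (1993), 2215--2245.

\bibitem{FW94} M. I. Freidlin and A. D. Wentzell, \emph{Necessary and sufficient conditions for weak convergence of one-dimensional Markov processes}, The Dynkin Festschrift, Birkh\"auser, 1994, 95--109.

\bibitem{IM} K. It\^o and H. P. McKean, \emph{Diffusion Processes and Their Sample Paths}, Springer, 1965.

\bibitem{JN} F. John and L. Nirenberg, \emph{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. 14 (1961), 415--426.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.

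\bibitem{KKM} V. Konakov, A. Kozhina and S. Menozzi, \emph{Stability of densities for perturbed diffusions and Markov chains}, ESAIM Probab. Stat. 21 (2017), 88--112.

\bibitem{KT} L. Koralov and X. Tao, \emph{A criterion for convergence of diffusion processes on graphs}, arXiv:2609.22520 (2026).

\bibitem{Ku} G. L. Kulinich, \emph{On necessary and sufficient conditions for the convergence of solutions of one-dimensional diffusion stochastic equations with a non-regular dependence of coefficients on a parameter}, Theory Probab. Appl. 27 (1983), 856--862.

\bibitem{LG} J.-F. Le Gall, \emph{One-dimensional stochastic differential equations involving the local times of the unknown process}, Lecture Notes in Math. 1095, Springer, 1984, 51--82.

\bibitem{L} A. Lejay, \emph{On the constructions of the skew Brownian motion}, Probab. Surv. 3 (2006), 413--466.

\bibitem{M} P. Mandl, \emph{Analytical Treatment of One-Dimensional Markov Processes}, Springer, 1968.

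\bibitem{MP} V. Mandrekar and A. Pilipenko, \emph{On a Brownian motion with a hard membrane}, arXiv:1511.01043 (2015).

\bibitem{P} N. I. Portenko, \emph{Generalized Diffusion Processes}, Transl. Math. Monogr. 83, Amer. Math. Soc., 1990.

\bibitem{S} D. Sarason, \emph{Functions of vanishing mean oscillation}, Trans. Amer. Math. Soc. 207 (1975), 391--405.

\bibitem{W} J. B. Walsh, \emph{A diffusion with a discontinuous local time}, Ast\'erisque 52--53 (1978), 37--45.

\end{thebibliography}

\end{document}
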